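\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Supercritical divisor twists in every interval]{Sharp moments and tails for random multiplicative functions with supercritical divisor twists, in long and short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Steinhaus random multiplicative function $f$ and any $\alpha>1$, we find the order of magnitude of
\[
\E\Big|\sum_{x-y<n\le x}d_\alpha(n)f(n)\Big|^{2q},
\]
uniformly for $1\le y\le x$ and bounded $q\ge0$. Better than square-root cancellation persists down to $y\approx x/(\log x)^{\alpha^2-1}$. When $\alpha>2$, the typical size of the sum does not depend on $y$ as long as $y\ge x/(\log x)^{\alpha^2/4-1}$. For $y\ge x/(\log x)^{\alpha^2-1-\eps}$ we also determine the tail probabilities up to constants, down to any fixed negative power of $\log x$. The case $y=x$, $\alpha<2$ shows that an upper bound of Hamdan is sharp for fixed $q<1/\alpha$, and corrects its dependence on $q$.
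\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a \emph{Steinhaus random multiplicative function}: it is completely multiplicative, and its values at primes are independent and uniform on the unit circle. Harper \cite{HarperI} settled a conjecture of Helson by proving that $\E|\sum_{n\le x}f(n)|\asymp\sqrt x/(\log\log x)^{1/4}$. The saving reflects the fact that the Euler product of $f$ gives rise to critical multiplicative chaos.

Twisting $f$ by the coefficients $d_\alpha(n)$ of $\zeta(s)^\alpha$, with $\alpha>1$, makes the chaos supercritical. The main theorem of Hamdan \cite{Hamdan} states that for $1<\alpha<2$, uniformly in $0\le q\le1/\alpha$,
\begin{equation}\label{eq:hamdan}
\E\Big|\frac1{\sqrt x}\sum_{n\le x}d_\alpha(n)f(n)\Big|^{2q}\ll\frac{(\log x)^{2q(\alpha-1)}}{(\log\log x)^{3\alpha q/2}(1-\alpha q)+1}.
\end{equation}

For $\alpha=1$, sums over intervals of length $y=o(x)$ are also well understood. Caich \cite{Caich} determined their low moments and showed that the saving disappears once $\log(x/y)\approx\sqrt{\log\log x}$. Harper, Soundararajan and Xu \cite{HSX} proved a central limit theorem for them, and Pandey, Wang and Xu \cite{PWX} computed their even moments when $x/y$ exceeds a large power of $\log x$.

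Here we replace \eqref{eq:hamdan} by a two-sided estimate valid for every $\alpha>1$, every moment and every interval, and we prove matching estimates for tail probabilities.

\subsection{Main results}
Fix $\alpha>1$. For $1\le y\le x$ put $H=x/y$, $L=\log x$, $t=\log\log x$ and
\[
M=\sum_{x-y<n\le x}d_\alpha(n)f(n),\qquad \sigma^2=\E|M|^2=\sum_{x-y<n\le x}d_\alpha(n)^2 .
\]
Let $\mu_t=t-\frac34\log t$. Set $\tau_t(v)=1$ for $v\le\mu_t$, and
\begin{equation}\label{eq:tau}
\tau_t(v)=(1+v-\mu_t)e^{-(v^2-\mu_t^2)/t}\asymp\frac{1+v-\mu_t}{t^{3/2}}\,e^{t-v^2/t}\qquad(v\ge\mu_t).
\end{equation}
Define
\[
\Lambda_t(v)=H\int_v^\infty e^{\alpha(u-v)}\tau_t(u)\,du,\qquad
\Theta_t(v)=\Lambda_t(v)+H\int_{-\infty}^ve^{2\alpha(u-v)}\tau_t(u)\,du .
\]
Informally, $\tau_t(v)$ is the chance that the Euler product has a peak of height $e^v$ in a given unit interval. Then $\Lambda_t(v)$ counts the peaks that can by themselves make $|M|$ exceed $\sqrt x\,e^{\alpha v}/(HL)$, and $\Theta_t(v)$ adds the mean square effect of the smaller ones. Differentiation gives
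\begin{equation}\label{eq:Theta}
-2\alpha\le\Theta_t'/\Theta_t\le-\alpha .
\end{equation}
Hence there is a unique $v_t$ with $\Theta_t(v_t)=1/(2\alpha)$, and $v_t\ge\mu_t$. Finally, let $\Xi_t(r)=He^{(1+\alpha^2r^2)t}$ and
\[
I_t(q)=\begin{cases}\displaystyle e^{2\alpha qv_t}+\int_{v_t}^\infty e^{2\alpha qv}\Lambda_t(v)\,dv,&0\le q<1,\\[6pt]
\Xi_t(1)^q+\Xi_t(q),&q\ge1.\end{cases}
\]

\begin{theorem}\label{thm:moments}
Fix $\alpha>1$ and $Q\ge1$. Uniformly for large $x$, $1\le y\le x$ and $0\le q\le Q$,
\[
\E|M/\sigma|^{2q}\asymp I_t(q)/\Xi_t(1)^q .
\]
For $q\ge1$ the right-hand side equals $1+(L^{\alpha^2q-1}/H)^{q-1}$.
\end{theorem}

\begin{theorem}\label{thm:tails}
Fix $\alpha>1$, $B\ge1$ and $\eps>0$. Uniformly for large $x$, $H\le L^{\alpha^2-1-\eps}$ and $v\le Bt$,
\[
\PP\Big(|M|>\frac{\sqrt x}{HL}\,e^{\alpha v}\Big)\asymp\min\{1,\Lambda_t(v)\}.
\]
The same holds for all $H\le L^B$ in the range $v_t+\eps t\le v\le Bt$.
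\end{theorem}

The integrals are elementary to estimate. In the setting of \eqref{eq:hamdan} they give the following.

\begin{cor}[Full sums]\label{cor:long}
Fix $1<\alpha<2$. Uniformly for $0\le q\le1/\alpha$,
\[
\E\Big|\frac1{\sqrt x}\sum_{n\le x}d_\alpha(n)f(n)\Big|^{2q}\asymp
\frac{(\log x)^{2q(\alpha-1)}}{(\log\log x)^{3\alpha q/2}}\min\Big\{\frac1{(1-\alpha q)^2},\ \log\log x\Big\}.
\]
\end{cor}

So \eqref{eq:hamdan} is sharp for fixed $q<1/\alpha$, and can be improved by a factor $\sqrt t$ at $q=1/\alpha$. Its stated uniformity cannot hold, since at $1-\alpha q=t^{-1/2}$ its left side exceeds its right side by a factor $\asymp\sqrt t$. (The interpolation in \cite[\S3.1]{Hamdan} uses barriers spaced $1/(2-2\alpha q)$ apart and loses a factor exponential in this spacing. That is harmless for fixed $q$.)

\begin{cor}[Phase diagram]\label{cor:phases}
We have $\E|M|=o(\sigma)$ if and only if
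\[
\big((\alpha^2-1)t-\log H\big)/\sqrt t\to+\infty .
\]
If $H=L^{\beta^2-1}$ with $\beta\ge1$ fixed, then $\E|M|^{2q}\asymp M_*^{2q}$ for fixed $q<1/2$, with $M_*$ as below. The last column gives the order of $\PP(|M|>\lambda M_*)$ for $1\le\lambda\le e^{\sqrt t}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{range}&M_*/\sqrt x&\text{tail}\\\hline
\beta=1,\ \alpha<2&L^{\alpha-1}t^{-3\alpha/4}&\lambda^{-2/\alpha}\log(2\lambda)\\
\beta=1,\ \alpha=2&Lt^{-1/2}&\lambda^{-1}\\
\beta\le\alpha/2,\ \alpha>2&L^{\alpha^2/4}&\lambda^{-1}\\
\max(1,\alpha/2)<\beta<\alpha&L^{\beta(\alpha-\beta)}t^{-\alpha/(4\beta)}&\lambda^{-2\beta/\alpha}\\
\beta\ge\alpha&L^{(\alpha^2-\beta^2)/2}&\text{not claimed}
\end{array}
\]
\end{cor}

We determine orders of magnitude only, and do not prove limit laws.

Both theorems rest on an estimate for Euler products. For integers $N\ge1$ let $z_N=\exp(e^N)$, $\eta_N=e^{-N}/100$, and
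\[
F_N(s)=\prod_{p\le z_N}\Big(1-\frac{f(p)}{p^{s}}\Big)^{-1},\qquad W(s)=H\,\frac{1-(1-1/H)^s}{s}.
\]
Put
\[
U_N=e^N\int_{\mathbb R}|F_N(\tfrac12+ih)|^{2\alpha}|W(\tfrac12+ih)|^2\,dh,
\]
and define $U_N'$ in the same way with $\frac12-\eta_N$ in place of $\frac12$. Given $B$ and $\eps$, call $v$ \emph{admissible} if $v_t\le v\le Bt$ and either $H\le e^{(\alpha^2-1-\eps)t}$ or $v\ge v_t+\eps t$.

\begin{theorem}\label{thm:euler}
Fix $\alpha,B,Q,\eps$. There are $c>0$ and $C\ge\alpha$ such that the following hold for large $N$, real $t\in[N,2N]$, $1\le H\le e^{Bt}$, $\frac14\le q\le Q$ and admissible $v$.
\begin{enumerate}
\item[(i)] $\E(U_N')^q\ll I_t(q)$, and for all $s\le t$,
\[
\PP(U_N'>e^{2\alpha(v+s)})\ll\Lambda_t(v)\max(e^{-\alpha s},e^{-Cs}).
\]
\item[(ii)] If $t=N$, then $\E U_N^q\gg I_N(q)$ and $\PP(U_N>ce^{2\alpha v})\gg\Lambda_N(v)$.
\end{enumerate}
\end{theorem}

The passage from sums to Euler products follows Harper \cite{HarperI,HarperII}. The barrier method goes back to Bramson \cite{Bramson}, and our upper barrier is the one used in \cite{Hamdan}, although no result of that paper is needed. Peaks over long intervals were studied in \cite{AOR} for $\zeta$, and in \cite{ADH,Chang} for a Gaussian model. Gerspach \cite{Gerspach} found the analogous transition at $\alpha=2$ for pseudomoments. The tail in the first row of the table has a counterpart for branching random walks \cite{Madaule}. Our main technical tool is Lemma \ref{lem:compare}, which carries Gaussian barrier estimates over to the Euler product with the loss of only a constant factor, however small the probability involved.

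\subsection*{Organisation}
Section \ref{sec:main} deduces the results on sums from Theorem \ref{thm:euler}. Section \ref{sec:euler} reduces that theorem to two propositions about unit intervals, which are proved in Section \ref{sec:unit}. The appendices contain the estimates on prime sums and Gaussian walks.

\subsection*{Notation}
Implied constants, and the positive constants $c,C$, may depend on $\alpha,B,Q,\eps$ and on any parameter described as fixed. We write $a\wedge b=\min(a,b)$, $\log^+a=\max(\log a,0)$ and $\E[X;\mathcal A]=\E[X\mathbf 1_{\mathcal A}]$. We set $z_0=1$ and $F_0=1$, and $\mathcal F_j$ is the $\sigma$-algebra generated by $(f(p))_{p\le z_j}$.

\section{Proof of Theorems \ref{thm:moments} and \ref{thm:tails}}\label{sec:main}

\subsection{The functions $\Lambda_t$ and $\Theta_t$}

\begin{lemma}\label{lem:calc}
Fix $B$, and let $1\le H\le e^{Bt}$ with $t$ large.
\begin{enumerate}
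\item[(a)] $\tau_t(v)$ is nonincreasing and log-concave in $v$, and nondecreasing in $t$. For $v\le Bt$, the function $\log\tau_t$ is $O(1)$-Lipschitz, $-C\le\Lambda_t'/\Lambda_t\le-\alpha$, and $\Lambda_t\gg H\tau_t\ge e^{-O(t)}$.
\item[(b)] $H\int_{\mathbb R}e^{2\alpha ru}\tau_t(u)\,du\ll\Xi_t(r)$ for $1/\alpha\le r\le B$, with $\asymp$ when $\alpha r-1\gg1$.
\item[(c)] Let $r_*$ be the point of $[\frac12,1]$ nearest to $\alpha^{-1}\sqrt{1+t^{-1}\log H}$. Then $e^{2\alpha r_*v_t}=\Xi_t(r_*)t^{O(1)}$. Moreover $\log H\ll v_t-\mu_t\ll t$.
\item[(d)] $\Theta_t(v)\asymp\Lambda_t(v)$ for $v\le(\alpha-\eps)t$. If $H\le e^{(\alpha^2-1-\eps)t}$, then $v_t\le(\alpha-c)t$.
\item[(e)] $I_t(q)\asymp e^{2\alpha qv_t}$ for $0\le q\le\frac12-\eps$.
\item[(f)] Changing $t$ by $O(1)$ changes $\Lambda_t(v)$ (for $v\le Bt$) and $I_t(q)$ (for $q\le Q$) by bounded factors.
\end{enumerate}
\end{lemma}

\begin{proof}
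For $v>\mu_t$ we have
\[
\partial_v\log\tau_t=\frac1{1+v-\mu_t}-\frac{2v}t,\qquad
\partial_t\log\tau_t=\frac{d\mu_t}{dt}\Big(\frac{2\mu_t}t-\frac1{1+v-\mu_t}\Big)+\frac{v^2-\mu_t^2}{t^2}.
\]
Together with $\Lambda_t'=-\alpha\Lambda_t-H\tau_t$, this gives (a). Part (b) is a Gaussian integral, by \eqref{eq:tau}. Part (e) follows from $\Lambda_t\le\Theta_t$ and \eqref{eq:Theta}.

In all our integrals the range beyond $B't$ is negligible when $B'$ is a large constant. Below $B't$ the $t$-derivative above is bounded. So a bounded change in $t$ changes $\Lambda_t$ and $\Theta_t$ by bounded factors, and $v_t$ by $O(1)$ (here $v_t\ll t$, by (b) with $r=1$). This gives (f).

For (c), define $v^*$ by $e^{2\alpha r_*v^*}=\Xi_t(r_*)$ and let $u^*=\alpha r_*t\ge t$. We have
\[
\Theta_t(v^*)=H\int_{\mathbb R}\min(e^{\alpha(u-v^*)},e^{2\alpha(u-v^*)})\tau_t(u)\,du .
\]
The minimum is at most $e^{2\alpha r_*(u-v^*)}$. There is equality at $u=u^*$, because $u^*>v^*$ forces $r_*=\frac12$ and $u^*<v^*$ forces $r_*=1$. Part (b) and the range $|u-u^*|\le1$ therefore give $t^{-O(1)}\le\Theta_t(v^*)\ll1$, so $v_t=v^*+O(\log t)$. Also $H\tau_t(v_t)\le2\alpha\Theta_t(v_t)=1$, so $\log H\le(v_t^2-\mu_t^2)/t\ll v_t-\mu_t$.

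For (d), we have $\partial_u\log\tau_t\ge-2(\alpha-\eps)$ for $u\le v$, so $\Theta_t(v)-\Lambda_t(v)\ll H\tau_t(v)\ll\Lambda_t(v)$. If $H\le e^{(\alpha^2-1-\eps)t}$, then $1-r_*\gg1$ and $v^*\le u^*$.
\end{proof}

\subsection{Reduction to integrals of Euler products}
Put $\mathcal S=HLM/\sqrt x$.

\begin{proposition}\label{prop:reduce}
Let $H\le L^B$ and $\lambda\ge1$. For each fixed integer $r\ge1$,
\begin{equation}\label{eq:redup}
\PP(|\mathcal S|^2>\lambda)\ll\sum_{\lfloor t-3\log t\rfloor\le N<t}\E\min\Big(1,\frac{e^{-2\alpha(t-N)}U_N'}{\lambda}\Big)^r+e^{-t^2/5}\lambda^{-r}.
\end{equation}
For each fixed large integer $K$ there is $c_K>0$ such that, with $N=\lfloor t\rfloor-K$,
\begin{equation}\label{eq:redlow}
\PP(|\mathcal S|^2>c\lambda)\ge c_K\big(\PP(U_N>\lambda)-\PP(U_N'>e^K\lambda)\big)-O(e^{-t^2/5}).
\end{equation}
\end{proposition}

\begin{proof}
Expanding the $r$-th power and using Cauchy--Schwarz gives the standard inequality
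\begin{equation}\label{eq:hyper}
\E\Big|\sum c_nf(n)\Big|^{2r}\le\Big(\sum d_r(n)|c_n|^2\Big)^r .
\end{equation}
Let $\mathfrak d=d_rd_\alpha^2$ and $\delta=e^{-t^2}$. Since $\sum_{n\le x}\mathfrak d(n)^2\ll xL^C$, any set $\mathcal X\subset[1,x]$ of $O(\delta x)$ integers satisfies
\begin{equation}\label{eq:thin}
\sum_{n\in\mathcal X}\mathfrak d(n)\ll xe^{-t^2/3}.
\end{equation}
Let $A(u)=\sum_{(1-1/H)u<b\le u}d_\alpha(b)f(b)$, and let $A_N(u)$ be the subsum over $z_N$-smooth $b$. For $\Re s>0$ we have $\int_0^\infty A_N(u)u^{-s-1}du=F_N(s)^\alpha W(s)/H$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\int_1^\infty\frac{|A_N(u)|^2}{u^2}du=\frac{U_N}{2\pi H^2e^N},\qquad
\int_1^\infty\frac{|A_N(u)|^2}{u^{2-2\eta_N}}du=\frac{U_N'}{2\pi H^2e^N}.
\end{equation}

\emph{Upper bound.} There are $O(xe^{-t^3/2})$ integers up to $x$ that are $z_{\lfloor t-3\log t\rfloor}$-smooth \cite[Theorem III.5.1]{Tenenbaum}. By \eqref{eq:hyper} and \eqref{eq:thin}, the last term of \eqref{eq:redup} bounds the probability that they contribute more than $\sqrt\lambda/2$ to $\mathcal S$.

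For $N$ as in \eqref{eq:redup}, the integers with largest prime factor in $(z_N,z_{N+1}]$ contribute
\[
M_N=\sum_ad_\alpha(a)f(a)A_N(x/a)
\]
to $M$, where $a>1$ runs over products of primes in $(z_N,z_{N+1}]$. By \eqref{eq:hyper}, $\E[|M_N|^{2r}\mid\mathcal F_N]\le V_N^r$, where
\[
V_N=\sum_a\mathfrak d(a)|A_N(x/a)|^2\le2\sum_a\frac{\mathfrak d(a)}{\delta a}\int_a^{a(1+\delta)}|A_N(x/\xi)|^2d\xi+2\mathcal E_N .
\]
Here $\mathcal E_N$ is the same sum of integrals with $A_N(x/\xi)-A_N(x/a)$ in place of $A_N(x/\xi)$. This difference involves only those $b$ for which $ab\le x$ is within $\delta x$ of $x$ or of $x-y$. The product $ab$ determines $a$ and $b$. Minkowski's inequality, \eqref{eq:hyper} and \eqref{eq:thin} thus give $(\E\mathcal E_N^r)^{1/r}\ll xe^{-t^2/3}$.

Next, $\mathfrak d(a)a^{2\eta_N}\le C^{\Omega(a)}$, where $\Omega$ counts prime factors with multiplicity. Write $a=pa'$ with $p>z_N$ and apply the Brun--Titchmarsh inequality to $p$. This gives
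\[
\sum_{\xi/(1+\delta)\le a\le\xi}\frac{\mathfrak d(a)}{\delta a}\ll\frac{\xi^{-2\eta_N}}{\log z_N}\prod_{z_N<p\le z_{N+1}}\Big(1-\frac Cp\Big)^{-1}\ll e^{-N}\xi^{-2\eta_N}.
\]
Substituting $u=x/\xi$ and using \eqref{eq:parseval}, we obtain
\[
H^2L^2V_N/x\ll e^{2(t-N)}\exp(-e^{t-N}/50)\,U_N'+H^2L^2\mathcal E_N/x .
\]
If the $M_N$ together contribute more than $\sqrt\lambda/2$ to $\mathcal S$, then one of them contributes more than $e^{N-t}\sqrt\lambda/4$. Markov's inequality conditionally on $\mathcal F_N$ now gives \eqref{eq:redup}.

\emph{Lower bound.} Given $(f(p))_{p\le\sqrt x}$, the sum $M$ is a constant plus $\alpha\sum_{p>\sqrt x}f(p)A(x/p)$. The latter is symmetric, with variance $\alpha^2V$, where $V=\sum_{p>\sqrt x}|A(x/p)|^2$, and with fourth moment at most $2\alpha^4V^2$. By the Paley--Zygmund inequality, $|M|^2\ge V/2$ with conditional probability at least $1/16$. Smoothing as above and using the prime number theorem,
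\[
V+\mathcal E\gg\frac1L\int_{x^{2/3}}^x|A(x/\xi)|^2d\xi=\frac xL\,\mathcal J,\qquad \mathcal J:=\int_1^{x^{1/3}}\frac{|A(u)|^2}{u^2}du,
\]
where $\mathcal E\ge0$ and $\E\mathcal E\ll xe^{-t^2/3}$.

Define $\mathcal J_N$ likewise with $A_N$ in place of $A$. We have $A(u)=\sum_ad_\alpha(a)f(a)A_N(u/a)$, summed over $a\ge1$ free of primes $p\le z_N$. Jensen's inequality and orthogonality give
\[
\E[\sqrt{\mathcal J}\mid\mathcal F_N]\ge\sqrt{\mathcal J_N},\qquad
\E[\mathcal J\mid\mathcal F_N]\le\mathcal J_N\sum_{a\le x}\frac{d_\alpha(a)^2}a\ll_K\mathcal J_N,
\]
with $a$ restricted as before. So $\mathcal J\ge\mathcal J_N/4$ with conditional probability $\gg_K1$, by Paley--Zygmund again. Finally, \eqref{eq:parseval} gives
\[
2\pi H^2e^N\mathcal J_N\ge U_N-x^{-2\eta_N/3}U_N'\ge U_N-\exp(-e^K/150)U_N' .
\]
This exceeds $\lambda/2$ when $U_N>\lambda$ and $U_N'\le e^K\lambda$. Combining these steps proves \eqref{eq:redlow}.
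\end{proof}

\subsection{The case $H\le L^B$, assuming Theorem \ref{thm:euler}}
Let $\frac14\le q\le Q$. Take $r>Q+1$ and integrate \eqref{eq:redup} against $d(\lambda^q)$. This gives
\[
\E|\mathcal S|^{2q}\ll1+\sum_Ne^{-2\alpha q(t-N)}\E(U_N')^q\ll I_t(q).
\]
Now integrate \eqref{eq:redlow} over $1\le\lambda\le\exp(t^{3/2})$. By Minkowski's inequality and Lemma \ref{lem:laplace}, $\E U_N^{2Q}\le e^{O(t)}$, so the omitted $\lambda$ contribute $O(1)$ to $\E U_N^q$. Thus
\[
\E|\mathcal S|^{2q}\gg c_K\big(\E U_N^q-e^{-Kq}\E(U_N')^q\big)-O(1).
\]
Apply both parts of Theorem \ref{thm:euler} with $t=N$. The constants there do not depend on $K$. So for $K$ large the right side is $\gg I_N(q)\asymp I_t(q)$.

For $q<\frac14$, the estimate $\E|\mathcal S|^{2q}\asymp I_t(q)$ follows from the cases $q=\frac14,\frac13$ by H\"older's inequality and Lemma \ref{lem:calc}(e). Dividing by $(\E|\mathcal S|^2)^q\asymp\Xi_t(1)^q$ proves Theorem \ref{thm:moments} for $H\le L^B$.

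Next let $v$ be admissible and $\lambda=e^{2\alpha v}$. Take $r$ larger than the constant $C$ in Theorem \ref{thm:euler}. The $N$-th term of \eqref{eq:redup} is then
\[
2\alpha r\int_0^\infty e^{-2\alpha rs}\,\PP\big(U_N'>e^{2\alpha(v+t-N-s)}\big)\,ds\ll e^{-\alpha(t-N)}\Lambda_t(v).
\]
Hence $\PP(|\mathcal S|>e^{\alpha v})\ll\Lambda_t(v)$.

For $N=\lfloor t\rfloor-K$ we have $v_N\le v_t$, so $v$ is admissible for $N$ with parameters $2B$ and $\eps/2$. With $\lambda=ce^{2\alpha v}$, the first probability on the right of \eqref{eq:redlow} is $\gg\Lambda_N(v)$, and the second is $\ll e^{-K/2}\Lambda_N(v)$. Taking $K$ large and shifting $v$ by a constant gives $\PP(|\mathcal S|>e^{\alpha v})\gg\Lambda_t(v)$.

Finally, if $H\le L^{\alpha^2-1-\eps}$ then $\Lambda_t(v_t)\asymp1$ by Lemma \ref{lem:calc}(d), and the range $v<v_t$ follows by monotonicity. This proves Theorem \ref{thm:tails}.\qed

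\subsection{Shorter intervals}
Let $H>L^B$, with $B$ large in terms of $\alpha$ and $Q$. Put
\begin{equation}\label{eq:phi}
\varphi(v)=\frac{e^{2\alpha v}\Theta_t(v)}{\Xi_t(1)}=e^{-(1+\alpha^2)t}\int_{\mathbb R} e^{2\alpha u}\tau_t(u)\min(1,e^{\alpha(v-u)})\,du .
\end{equation}
By \eqref{eq:tau}, $\varphi(v)\asymp1$ for $v\ge\alpha t-O(\sqrt t)$, while $\varphi(v)\to0$ if $(\alpha t-v)/\sqrt t\to\infty$. It follows that $v_t\ge\alpha t$ and $e^{2\alpha v_t}\asymp\Xi_t(1)\asymp\int_{\mathbb R}e^{2\alpha v}\Lambda_t(v)\,dv$. Hence $I_t(q)\asymp\Xi_t(1)^q$ for all $q\le Q$. By H\"older's inequality, it remains to show that $\E|M|^{2r}\ll\sigma^{2r}$ for a fixed integer $r\ge Q+1$. We use a divisibility argument from \cite{PWX}.

The moment is a weighted count of solutions of $n_1\cdots n_r=n_1'\cdots n_r'$ in $(x-y,x]$. Permutations contribute at most $r!\,\sigma^{2r}$. In any other solution, cancel common entries. After relabelling, some $n\in(x-y,x]$ then divides a nonzero product $\prod_{l\le k}(n_l-n)$ with $k\le r$. This is impossible if $y^r<x/2$.

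Otherwise, Shiu's theorem \cite{Shiu} gives $\sum_{x-y<n\le x}d_2(n)^C\ll yL^{O(1)}$. Given $n$, there are at most $d_k(n)(2y)^k/n$ choices of $n_1,\dots,n_k$, since $n=e_1\cdots e_k$ with $e_l\mid n_l-n$. So $O(y^rL^{O(1)}/H)$ tuples $(n_1,\dots,n_r)$ occur in such solutions. Each carries total weight at most $d_{r\alpha}(n_1\cdots n_r)\prod_ld_\alpha(n_l)\le\prod_ld_2(n_l)^C$. By Cauchy--Schwarz they contribute $\ll y^rL^{O(1)}H^{-1/2}\ll y^r\ll\sigma^{2r}$. This completes the proof of Theorem \ref{thm:moments}.\qed

\subsection{Corollaries}
Let $H=1$ and $\alpha<2$. For $v\ge\mu_t$ and $s\ge0$ we have $\tau_t(v+s)\le(1+s)e^{-2s\mu_t/t}\tau_t(v)$. Hence $\Lambda_t(v)\asymp\tau_t(v)$ on $[\mu_t,Bt]$, and $v_t=\mu_t+O(1)$. For $q\le1/\alpha$ this gives
\[
I_t(q)\asymp e^{2\alpha q\mu_t}\int_0^\infty(1+w)e^{-2(\mu_t/t-\alpha q)w-w^2/t}dw\asymp e^{2\alpha q\mu_t}\min\{(1-\alpha q)^{-2},t\},
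\]
because $\mu_t/t=1+o(t^{-1/2})$. This is Corollary \ref{cor:long}.

For Corollary \ref{cor:phases}, H\"older's inequality shows that $\E|M|=o(\sigma)$ if and only if $\E|M/\sigma|^{1/2}\to0$. By Theorem \ref{thm:moments} this means $\varphi(v_t)\to0$, that is, $(\alpha t-v_t)/\sqrt t\to\infty$. For fixed $\kappa$, \eqref{eq:phi} gives $\Theta_t(\alpha t-\kappa\sqrt t)\asymp HL^{1-\alpha^2}e^{2\alpha\kappa\sqrt t}$, and the criterion follows.

In the table, $M_*\asymp\sqrt x\,e^{\alpha v_t}/L^{\beta^2}$. The first row was just treated, and the last follows from \eqref{eq:phi}. For the other three, use Lemma \ref{lem:calc}(d) and, respectively,
\begin{align*}
\Lambda_t(v)&\asymp te^{2(\mu_t-v)}&&(v\le\mu_t+O(\sqrt t)),\\
\Lambda_t(v)&\asymp e^{(\beta^2+\alpha^2/4)t-\alpha v}&&(v\le\alpha t/2+O(\sqrt t)),\\
\Lambda_t(v)&\asymp t^{-1/2}e^{\beta^2t-v^2/t}&&(v=\beta t+O(\sqrt t)).
\end{align*}
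These all follow from \eqref{eq:tau}.\qed

\section{Proof of Theorem \ref{thm:euler}}\label{sec:euler}

For complex $\xi$ near the real line put $S_j(\xi)=\log|F_j(\frac12+i\xi)|$. The law of this field is invariant under real translations. For real $h$ and $0\le j\le N$ define
\begin{gather*}
\mathcal B_j(h)=\{h+\xi:|\Re\xi|\le3e^{-j},\ |\Im\xi|\le e^{-j}/100\},\\
S^*_{j,N}(h)=\sup_{\mathcal B_N(h)}(S_N-S_j),\qquad S_N^*=S^*_{0,N}.
\end{gather*}
Let $\mathcal H=e^{-N}\mathbb Z\cap[0,1]$. For $m\in\mathbb Z$ put
\[
Z_m=\sum_{h\in\mathcal H}e^{2\alpha S_N^*(m+h)},\qquad \widetilde Z_m=e^N\int_m^{m+1}e^{2\alpha S_N(h)}dh .
\]
Correlations between unit intervals are measured by $\mathcal K(m)=1+\max_{|h-m|\le1}|\zeta(1+ih)|$ for $|m|\ge2$. We set $\mathcal K(m)=1$ for $|m|\le1$. The next two propositions are proved in Section \ref{sec:unit}. In both, $B$ is an arbitrary fixed constant.

\begin{proposition}\label{prop:up}
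For $v\le BN$ we have $\PP(Z_0>e^{2\alpha v})\ll\tau_N(v)$.
\end{proposition}

\begin{proposition}\label{prop:low}
For $m\in\mathbb Z$ and $\mu_N\le v\le BN$ there are events $\mathcal A(m,v)$, of probability $\asymp\tau_N(v)$, on which $\widetilde Z_m\gg e^{2\alpha v}$. If $2\le|m-m'|\le\exp(B(1+v\wedge v'-\mu_N))$, then
\[
\PP\big(\mathcal A(m,v)\cap\mathcal A(m',v')\big)\ll\mathcal K(m-m')^C\tau_N(v)\tau_N(v').
\]
\end{proposition}

\subsection{Upper bounds}
Let $\omega_m=\min(1,H^2/m^2)$. Since $W(s)=H\int_{1-1/H}^1u^{s-1}du$, we have $|W(s)|\ll\min(1,H/|s|)$ for $\frac14\le\Re s\le\frac12$. Thus $U_N'\ll U^*:=\sum_m\omega_mZ_m$, and it suffices to treat $U^*$.

Put $\mathcal T(u)=\sum_m\PP(\omega_mZ_m>e^{2\alpha u})$. Lemma \ref{lem:laplace} gives $\E Z_0^k\le e^{O_k(N)}$ for each fixed $k$. So for any fixed $C$ we have $\PP(Z_0>e^{2\alpha u})\le e^{-Cu}$ once $u/N$ exceeds a suitable constant. For smaller $u$ we use Proposition \ref{prop:up} and $\tau_N\le\tau_t$. Comparing the sum over $|m|>H$ with an integral, we find that for every large fixed $B'$,
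\begin{equation}\label{eq:T}
\mathcal T(u)\ll\Lambda_t(u)\quad(u\le B't),\qquad\int_{B't}^\infty e^{2\alpha Qu}\mathcal T(u)\,du\ll1 .
\end{equation}
By Fubini's theorem, $\Theta_t(u)=\alpha\int_{-\infty}^ue^{2\alpha(u'-u)}\Lambda_t(u')\,du'$. So for $u\le B't$,
\begin{equation}\label{eq:trunc}
\begin{split}
\PP(U^*>e^{2\alpha u})&\le\E\sum_m\min(1,\omega_mZ_me^{-2\alpha u})\\
&=2\alpha\int_{-\infty}^ue^{2\alpha(u'-u)}\mathcal T(u')\,du'\ll\Theta_t(u).
\end{split}
\end{equation}

For $q<1$, split $U^*$ according to whether $\omega_mZ_m\le e^{2\alpha v_t}$. Use Jensen's inequality and \eqref{eq:trunc} on the small terms, and subadditivity of $X\mapsto X^q$ on the others. This gives
\[
\E(U^*)^q\ll e^{2\alpha qv_t}\big(1+\mathcal T(v_t)\big)+\int_{v_t}^\infty e^{2\alpha qu}\mathcal T(u)\,du\ll I_t(q).
\]

For larger deviations we prove an inequality of Fuk--Nagaev type \cite{FN}. For fixed $k\ge2$ and $\eps_1>0$, all $r\in[\frac12+\eps_1,1]$ and all $u\ge0$,
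\begin{equation}\label{eq:FN}
\PP(U^*>e^{2\alpha u})\ll\mathcal T(u-\log 6k)+\big(\Xi_t(r)e^{-2\alpha ru}\big)^k .
\end{equation}
The part of $U^*$ with $|m|>\exp(N^{3/2})$ has bounded $k$-th moment, by Minkowski's inequality. So it exceeds $\frac12e^{2\alpha u}$ with acceptable probability. For the other $m$ put $a_m=6k\omega_mZ_me^{-2\alpha u}$. The first term of \eqref{eq:FN} bounds the probability that some $a_m>1$.

It remains to treat the event that all $a_m\le1$ and $\sum a_m>3k$. Sum $\prod_la_{m_l}^r$ over the $k$-tuples whose entries differ pairwise by at least $2$. On our event this sum is at least $1$, because $a_m^r\ge a_m$ and each chosen index excludes at most three others. Since $Z_m^r\le\sum_he^{2\alpha rS_N^*(m+h)}$, Lemmas \ref{lem:primes} and \ref{lem:laplace} give, for such tuples,
\[
\E\prod_lZ_{m_l}^r\ll e^{k(1+\alpha^2r^2)N}\sum_{l<l'}\mathcal K(m_l-m_{l'})^C .
\]
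As $\sum\omega_m^r\ll H$, Markov's inequality and \eqref{eq:K} prove \eqref{eq:FN}.

For $1\le q\le Q$, take $r=1$ and $k>Q+1$, and integrate \eqref{eq:FN} over $e^{2\alpha u}\ge\Xi_t(1)$. By \eqref{eq:T} and Lemma \ref{lem:calc}(b),
\[
\E(U^*)^q\ll\Xi_t(1)^q+\int_{\mathbb R}e^{2\alpha qu}\Lambda_t(u)\,du\ll\Xi_t(1)^q+\Xi_t(q).
\]

We turn to the tail. Fix $\eps_2>0$ and let $v_t+\eps_2t\le u\le(B+1)t$. Take $r=\max(r_*,\frac12+\eps_1)$ with $\eps_1$ small. Lemma \ref{lem:calc}(c) gives $\Xi_t(r)e^{-2\alpha ru}\le e^{-\eps_2t/2}$. Since $\Lambda_t(u)\ge e^{-O(t)}$, taking $k$ large in \eqref{eq:FN} yields
\begin{equation}\label{eq:Ustar}
\PP(U^*>e^{2\alpha u})\ll\Lambda_t(u).
\end{equation}
If $H\le e^{(\alpha^2-1-\eps)t}$, then \eqref{eq:trunc} and Lemma \ref{lem:calc}(d) extend \eqref{eq:Ustar} to all $u\le(B+1)t$. The tail bound in (i) then follows from Lemma \ref{lem:calc}(a). If instead $v\ge v_t+\eps t$, it follows in the same way for $s\ge-\eps t/2$. For smaller $s$ it is trivial once $C$ is large.

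\subsection{Lower bounds}
Now $t=N$. Call an integer $m\ge H$ \emph{good} if $|W(\frac12+ih)|\ge cH/m$ throughout $[m,m+1]$. For small $c$ and every $T\ge H$, there are $\gg T$ good integers in $[T,2T]$. Indeed, all $m\ge H$ are good if $H\le100$. If $H>100$, use
\[
|1-(1-1/H)^{1/2+ih}|\ge\tfrac12|\sin\kappa h|,\qquad\kappa=-\log(1-1/H)\in[1/H,1/99].
\]

We first show that
\begin{equation}\label{eq:lowtail}
\PP(U_N>ce^{2\alpha v})\gg\Lambda_N(v)\qquad(v_N\le v\le BN).
\end{equation}
Choose $s$ so that $[v,v+s]$ carries half of $\int_v^\infty e^{\alpha u}\tau_N(u)\,du$. Then $s\ll N$. By log-concavity, $[v+s,v+2s]$ carries at least a quarter of this integral. Put $u_m=v+\alpha^{-1}\log^+(|m|/H)$. Let $X$ count the good $m$ with $u_m\in[v+s,v+2s+1]$ for which $\mathcal A(m,u_m)$ occurs. Then $\E X\asymp\Lambda_N(v)$, and $X\ge1$ implies $U_N\gg e^{2\alpha v}$.

By Lemma \ref{lem:calc}(c), these $m$ satisfy $\log m\ll1+v+s-\mu_N$. So the two-point bound of Proposition \ref{prop:low} applies, with a larger $B$. Using \eqref{eq:K} with $a_m=\tau_N(u_m)$, we get $\E X^2\ll\Lambda_N(v)+\Lambda_N(v)^2\ll\Lambda_N(v)$. Cauchy--Schwarz gives \eqref{eq:lowtail}.

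Next we show that
\begin{equation}\label{eq:lowbulk}
\PP(U_N>ce^{2\alpha v_N})\gg1 .
\end{equation}
This follows from \eqref{eq:lowtail} if $\Lambda_N(v_N)\ge1/(4\alpha)$. Otherwise $H\int_{-\infty}^{v_N}e^{2\alpha(u-v_N)}\tau_N(u)\,du\asymp1$. Put $u_0=\frac12(\mu_N+v_N\wedge\alpha N)$ and $\mathcal U=(v_N+\mathbb Z)\cap[u_0,v_N]$. The function $e^{2\alpha u}\tau_N(u)$ increases up to $\alpha N$ and equals $e^{2\alpha u}$ below $\mu_N$. Hence $H\sum_{u\in\mathcal U}e^{2\alpha(u-v_N)}\tau_N(u)\asymp1$. Let
\[
X=\sum_{\text{good }m\in[H,2H]}\ \sum_{u\in\mathcal U}e^{2\alpha(u-v_N)}\mathbf 1_{\mathcal A(m,u)} .
\]
Each inner sum is bounded and comparable to its largest term. So $U_N\gg e^{2\alpha v_N}X$, and $\E X\asymp1$. Since $\log H\ll u_0-\mu_N$, Proposition \ref{prop:low} and \eqref{eq:K} give $\E X^2\ll1$. The Paley--Zygmund inequality proves \eqref{eq:lowbulk}.

For $\frac14\le q<1$, the bound $\E U_N^q\gg I_N(q)$ follows from \eqref{eq:lowbulk} and by integrating \eqref{eq:lowtail} with $B$ large. For $q\ge1$, we have $\E U_N^q\ge(\E U_N)^q\gg\Xi_N(1)^q$ by Lemma \ref{lem:laplace}. Superadditivity and Proposition \ref{prop:low} also give
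\[
\E U_N^q\gg H\,\E\widetilde Z_0^q\gg H\int_{\mu_N}^{2\alpha QN}e^{2\alpha qu}\tau_N(u)\,du\gg\Xi_N(q).
\]
This proves Theorem \ref{thm:euler}.\qed

\section{Proof of Propositions \ref{prop:up} and \ref{prop:low}}\label{sec:unit}

A \emph{Gaussian walk} will mean one with independent $\mathcal N(0,\frac12)$ steps. The fields at $0$ and $h$ decouple after time $J(h)$, where
\[
J(h)=\lceil\log(1/|h|)\rceil\quad(0<|h|<1),\qquad J(h)=\big\lceil\sqrt{\log(2+|h|)}\,\big\rceil\quad(|h|\ge1).
\]

\begin{lemma}\label{lem:compare}
In each case below, one can construct Gaussian walks and a random variable $\Delta\ge1$ as described, on an enlarged probability space.
\begin{enumerate}
\item[(a)] Let $j\ge1$. Then $|S_l(\xi)-G_l|\le\Delta$ for $l\le j$ and $\xi\in\mathcal B_j(0)$, and $|G_j-G_{j-1}|\le\Delta$.
\item[(b)] Let $0<|h|<1$ and $j=J(h)<N$. The walks $G,G'$ agree up to time $j$ and have independent steps afterwards. For $l\le N$, both $|S_l(0)-G_l|$ and $|S_l(h)-G_l'|$ are at most $\Delta$.
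\item[(c)] Let $|h|\ge1$ and $j=J(h)<N$. The walks $G,G'$ are independent and start from $0$ at time $j$, and $(G,G',\Delta)$ is independent of $\mathcal F_j$. For $j\le l\le N$, both $|S_l(0)-S_j(0)-G_l|$ and $|S_l(h)-S_j(h)-G_l'|$ are at most $\Delta$.
\end{enumerate}
Moreover, let $\Psi$ be a real function of the steps that is $1$-Lipschitz in each step. If $\PP(\Psi\le s)\le\varrho e^{Cs}$ for all $s\ge1$, then for every $\lambda\ge1$,
\begin{equation}\label{eq:transfer}
\E[e^{\lambda\Delta};\Psi\le\lambda\Delta]\ll_{C,\lambda}\varrho .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:gauss}. Throughout this section $\mu_N\le v\le BN$, and we write
\[
w=v-\mu_N,\qquad\gamma=\mu_N/N,\qquad\beta=v/N .
\]
We often use $e^{-u^2/n}\le e^{\theta^2n-2\theta u}$, valid for all real $\theta$, and
\begin{equation}\label{eq:gamma}
e^{-\gamma^2n}\le e^{-n}N^{3n/(2N)}\ll e^{-n}n^{3/2}\qquad(1\le n\le N).
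\end{equation}

Let $\phi(j)=10\log(1+j\wedge(N-j))$ and $b(j)=w+\gamma j+\phi(j)$. For $1\le j\le N$ and $k\ge0$ put
\[
\Psi_{j,k}=\max\Big(|G_j-b(j)+k|,\ \max_{l\le j}(G_l-b(l))\Big).
\]
We have $\phi(l)\le\phi(j)+10\log(1+l\wedge(j-l))$ for $l\le j$. Apply Lemma \ref{lem:ballot} with the line $l\mapsto w+\gamma l+\phi(j)+s$. For $s\ge1$ this gives
\[
\PP(\Psi_{j,k}\le s)\ll\frac{(1+w)(1+\phi(j))(1+k)}{j^{3/2}}\,e^{\beta^2j-2\beta(b(j)-k)+Cs}.
\]
Now $\beta^2j-2\beta(w+\gamma j)=(w/N)^2j-\gamma^2j-2\beta w\le-\gamma^2j-(v^2-\mu_N^2)/N$. By \eqref{eq:gamma},
\begin{equation}\label{eq:gauss}
\PP(\Psi_{j,k}\le s)\ll e^{-j-\phi(j)}\tau_N(v)(1+k)e^{2\beta k+Cs}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:up} for $\beta\le(1+\alpha)/2$}
The proposition is trivial for $v<\mu_N$. Let $\mathcal G$ be the event that $S_j(h)\le b(j)$ for all $j\le N$ and $h\in[0,1]$. Suppose that it first fails at time $j$. Then some $h\in e^{-j}\mathbb Z\cap[0,1]$ has $S_l(h)\le b(l)$ for $l<j$ and $S_j^*(h)>b(j)$. For $h=0$, in the coupling (a), this forces $\Psi_{j,0}\le9\Delta$. By translation invariance, \eqref{eq:transfer} and \eqref{eq:gauss},
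\[
\PP(\mathcal G^c)\ll\sum_{j\le N}e^{-\phi(j)}\tau_N(v)\ll\tau_N(v).
\]

Now use (a) with $j=N$. On $\mathcal G$, we have $S_N(0)\in(v-k-1,v-k]$ for some integer $k\ge0$. Then $\Psi_{N,k}\le2\Delta$ and $S_N^*(0)\le v-k+2\Delta$. The same argument applies at every $h\in\mathcal H$, so
\begin{align*}
\E[Z_0;\mathcal G]&\ll e^N\sum_{k\ge0}e^{2\alpha(v-k)}\E[e^{4\alpha\Delta};\Psi_{N,k}\le2\Delta]\\
&\ll e^{2\alpha v}\tau_N(v)\sum_{k\ge0}(1+k)e^{-2(\alpha-\beta)k}.
\end{align*}
The series is bounded, and Markov's inequality finishes this case.

\subsection{Proof of Proposition \ref{prop:up} for $\beta>(1+\alpha)/2$}
Here $\tau_N(v)\asymp N^{-1/2}e^{(1-\beta^2)N}$. Let $\mathcal N(u)$ count the $h\in\mathcal H$ with $S_N^*(h)>u$. We claim that for all real $u$,
\begin{equation}\label{eq:count}
\E\,\mathcal N(u)^\beta\ll N^{-1/2}e^{(1+\beta^2)N-2\beta u}.
\end{equation}
This suffices. Indeed, $Z_0>e^{2\alpha v}$ forces $\mathcal N(v-k)\ge ce^{2\alpha k}/(1+k)^2$ for some integer $k\ge0$. By \eqref{eq:count}, that has probability
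\[
\ll\tau_N(v)\sum_{k\ge0}(1+k)^{2\beta}e^{-2\beta(\alpha-1)k}\ll\tau_N(v).
\]

To prove the claim, first apply \eqref{eq:transfer} in case (a) with $\Psi=u-G_j$. This gives
\begin{equation}\label{eq:localmax}
\PP(S_j^*(h)>u)\ll(1+j)^{-1/2}e^{\beta^2j-2\beta u}\qquad(u\in\mathbb R),
\end{equation}
which also holds trivially for $j=0$. Put $a=\beta-1\gg1$, so that
\[
\mathcal N(u)^\beta=\sum_{h\in\mathcal H}\mathbf 1_{S_N^*(h)>u}\,\mathcal N(u)^a.
\]
Fix $h$. Cover $\mathcal H$ by $\mathcal C_N=\{h\}$ and the sets $\mathcal C_j=\{h'\in\mathcal H:e^{-j-1}\le|h'-h|\le e^{-j}\}$, $0\le j<N$. Let $\mathcal N_j$ be the contribution of $\mathcal C_j$ to $\mathcal N(u)$.

For $h'\in\mathcal C_j\cup\{h\}$ we have $\mathcal B_N(h')\subset\mathcal B_j(h)$, so $S_N^*(h')\le S_j^*(h)+S_{j,N}^*(h')$. Hence
\[
\mathcal N_j\le e^{2(S_j^*(h)-u)}\Sigma_j,\qquad\Sigma_j:=\sum_{h'\in\mathcal C_j}e^{2S_{j,N}^*(h')}.
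\]
Put $X=S_{j,N}^*(h)$. The pair $(X,\Sigma_j)$ is independent of $S_j^*(h)$. Integrating \eqref{eq:localmax} over $S_j^*(h)>u-X$ gives
\[
\E[\mathcal N_j^a;S_N^*(h)>u]\ll(1+j)^{-1/2}e^{\beta^2j-2\beta u}\,\E[e^{2X}\Sigma_j^a].
\]

Let $n=N-j$, so that $\#\mathcal C_j\ll e^n$. For $h'\in\mathcal C_j$ and bounded $\theta\ge0$, Lemmas \ref{lem:primes} and \ref{lem:laplace} give $\E e^{2X+2\theta S_{j,N}^*(h')}\ll e^{(1+\theta^2)n}$. If $a\le1$, H\"older's inequality gives
\[
\E[e^{2X}\Sigma_j^a]\le(\E e^{2X})^{1-a}(\E[e^{2X}\Sigma_j])^a\ll e^{(1+2a)n}=e^{(\beta^2-a^2)n}.
\]
If $a\ge1$, convexity gives $\E[e^{2X}\Sigma_j^a]\ll e^{(a+1+a^2)n}=e^{(\beta^2-a)n}$. In both cases we save a factor $e^{-cn}$ over $e^{\beta^2n}$. Finally $\mathcal N(u)^a\ll\sum_j(1+N-j)^{2a}\mathcal N_j^a$. Summing over $j$ and $h$ proves \eqref{eq:count}.\qed

\subsection{Proof of Proposition \ref{prop:low}}
For a path $G$ put
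\[
\Psi(G)=\max\Big(v-G_N,\ \max_{l\le N}(G_l-w-\gamma l)\Big)\ge\Psi_{N,0}.
\]
Let $E_v(h)$ be the event that $\Psi((S_l(h))_l)\le D$, where $D$ is a large constant.

\emph{One point.} Apply the lower bound of Lemma \ref{lem:ballot} with the line $w+1+\gamma l$ and $G_N\in[v-1,v]$. This gives
\[
\PP(\Psi(G)\le1)\gg(1+w)N^{-3/2}e^{-v^2/N}\asymp e^{-N}\tau_N(v).
\]
By \eqref{eq:transfer} and \eqref{eq:gauss}, $\PP(\Psi(G)\le1,\ \Delta>D-1)\ll e^{-D}e^{-N}\tau_N(v)$. So we can fix $D$ with $\PP(E_v(0))\gg e^{-N}\tau_N(v)$. The matching upper bound follows from the same two estimates.

\emph{Two nearby points.} Let $0<|h|<1$ and $j=J(h)<N$. Put $n=N-j$ and use the coupling (b). If $\max(\Psi(G),\Psi(G'))\le s$, then $k:=w+\gamma j+s-G_j\ge0$. Up to factors $O(e^{Cs})$, Lemma \ref{lem:ballot} gives the following three bounds.
\begin{itemize}
\item The density of $G_j$, restricted by the barrier up to time $j$, is at most $(1+w)(1+k)j^{-3/2}e^{\beta^2j-2\beta G_j}$.
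\item The continuation of $G$ meets its constraints with probability at most $(1+k)n^{-3/2}e^{\beta^2n-2\beta(v-G_j)}$.
\item The continuation of $G'$ must rise by at least $\gamma n+k-2s$. It meets its constraints with probability at most $(1+k)n^{-3/2}e^{-\gamma^2n-2\gamma k}$, which is $\ll e^{-n-k}$ by \eqref{eq:gamma}.
\end{itemize}
Multiply these bounds, integrate over $k$, and apply \eqref{eq:transfer}. We obtain
\[
\PP(E_v(0)\cap E_v(h))\ll e^{j-2N}\tau_N(v)\,(j\wedge(N-j))^{-3/2}.
\]

Let $\nu(m,v)$ be $e^N$ times the measure of the set of $h\in[m,m+1]$ for which $E_v(h)$ holds. The set where $|h|<1$ and $J(h)=j$ has measure $O(e^{-j})$. Using the one-point bound when $J(h)\ge N$, we get $\E\nu\asymp\tau_N(v)$ and $\E\nu^2\ll\tau_N(v)$. Proposition \ref{prop:up} gives $\PP(\nu>0)\ll\tau_N(v)$. Hence $\E[\nu;\nu>c]\gg\tau_N(v)$ for small $c$. By Cauchy--Schwarz, the event $\mathcal A(m,v)=\{\nu(m,v)>c\}$ has probability $\asymp\tau_N(v)$. On it, $\widetilde Z_m\ge ce^{2\alpha(v-D)}$.

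\emph{Two distant points.} Let $m,m',v,v'$ be as in the proposition and $|h-(m'-m)|\le1$. Then $j=J(h)$ satisfies $j\le N/2$ and $j\ll1+v\wedge v'-\mu_N$. Condition on $\mathcal F_j$ and keep only the constraints at times $l\ge j$. By Lemma \ref{lem:ballot}, a Gaussian walk started from $u$ at time $j$ meets those in $\Psi\le s$ with probability
\begin{align*}
&\ll(1+w+j+|u|)N^{-3/2}e^{\beta^2(N-j)-2\beta(v-u)+Cs}\\
&\ll e^{-N}\tau_N(v)\,(e^{u/j}+e^{-u/j})\,e^{2\beta u-\beta^2j+Cs}.
\end{align*}
The same holds for $v'$, with $\beta'=v'/N$. By \eqref{eq:transfer} in case (c),
\[
\PP(E_v(0)\cap E_{v'}(h))\ll\frac{\tau_N(v)\tau_N(v')}{e^{2N+(\beta^2+\beta'^2)j}}\sum_{\pm,\pm}\E\,e^{(2\beta\pm1/j)S_j(0)+(2\beta'\pm1/j)S_j(h)}.
\]
By Lemmas \ref{lem:primes} and \ref{lem:laplace}, this is $\ll e^{-2N}\tau_N(v)\tau_N(v')\mathcal K(m-m')^C$. Integrating bounds $\E[\nu(m,v)\nu(m',v')]$, and Markov's inequality finishes the proof.\qed

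\appendix

\section{Prime sums and discretisation}

Write $\rho_j(h)=\sum_{z_{j-1}<p\le z_j}\cos(h\log p)/p$.

\begin{lemma}\label{lem:primes}
We have $\rho_j(0)=1+O(e^{-j})$, and $\rho_j(h)\ll e^{J(h)-j}$ for $j>J(h)$. If $|h|\ge1$ and $N\ge J(h)$, then $\sum_{j\le N}\rho_j(h)=\log|\zeta(1+ih)|+O(1)$. If $a_m\ge0$ is a summable, nonincreasing function of $|m|$, then for fixed $C$,
\begin{equation}\label{eq:K}
\sum_{m,m'}a_ma_{m'}\mathcal K(m-m')^C\ll\Big(\sum_ma_m\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The prime number theorem and partial summation give
\[
\rho_j(h)=\int_{e^{j-1}}^{e^j}\frac{\cos hu}u\,du+O\big((1+|h|)\exp(-ce^{j/2})\big).
\]
The integral is $O(e^{-j}/|h|)$, and $|h|\le e^{j^2}$ for $j>J(h)$. This proves the first two claims. The third follows because the Euler product for $\zeta$ converges at $1+ih$.

For a fixed integer $k\ge3$, we have $\int_{-T}^T|\zeta(1\pm\frac1{2k}+iu)|^{2k}du\ll T$ for $T\ge1$ \cite[Theorem 7.7]{Titchmarsh}. Integrate $\zeta(s)^{2k}e^{(s-1-ih)^2}/(s-1-ih)$ along these two lines. For $|h|\ge1$ the residue theorem gives
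\[
|\zeta(1+ih)|^{2k}\ll1+\sum_\pm\int_{\mathbb R}|\zeta(1\pm\tfrac1{2k}+iu)|^{2k}e^{-(u-h)^2}du .
\]
Hence $\sum_{|m|\le T}\mathcal K(m)^C\ll T+1$, and so
\[
\sum_{|m|\le T}\sum_{|m'|\le T'}\mathcal K(m-m')^C\ll(T+1)(T'+1).
\]
This gives \eqref{eq:K}, since $(a_m)$ is a positive combination of indicators of symmetric intervals.
\end{proof}

Let $\mathcal L_j(s)=-\sum_{z_{j-1}<p\le z_j}\log(1-f(p)p^{-s})$ and $Y_j=S_j-S_{j-1}$. Put
\[
R_j(h)=e^{-j}\sup_{\xi\in\mathcal B_j(h)}|\mathcal L_j'(\tfrac12+i\xi)| .
\]
Then
\begin{equation}\label{eq:osc}
|Y_l(\xi)-Y_l(h)|\le4e^{l-j}R_l(h)\qquad(l\le j,\ \xi\in\mathcal B_j(h)).
\end{equation}
For $|\Re s-\frac12|\le e^{-j}/10$, the terms of $\mathcal L_j(s)$ are independent, centred and $O(p^{-1/2})$. Hoeffding's inequality gives the first of the bounds
\begin{equation}\label{eq:subg}
\E e^{\lambda|\mathcal L_j(s)|}\ll e^{C\lambda^2},\qquad\E e^{\lambda R_j(h)}\ll e^{C\lambda^2}\qquad(\lambda\ge0).
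\end{equation}
The second follows by Jensen's inequality, because Cauchy's formula bounds $R_j(h)$ by a constant times the average of $|\mathcal L_j|$ over the boundary of a slightly larger rectangle.

\begin{lemma}\label{lem:laplace}
For fixed $k$, bounded $a_1,\dots,a_k\ge0$, real $h_1,\dots,h_k$ and $0\le j\le N$,
\[
\E\exp\Big(2\sum_{n\le k}a_nS_{j,N}^*(h_n)\Big)\ll\exp\Big(\sum_{n,n'\le k}a_na_{n'}\sum_{j<l\le N}\rho_l(h_n-h_{n'})\Big).
\]
With $S_N-S_j$ in place of $S_{j,N}^*$, the two sides are comparable.
\end{lemma}

\begin{proof}
Let $X_l=2\sum_na_nY_l(h_n)$. Taylor expansion at each prime gives
\[
\log\E e^{X_l}=\sum_{z_{l-1}<p\le z_l}\Big(\frac1p\Big|\sum_na_np^{-ih_n}\Big|^2+O(p^{-3/2})\Big),
\]
which proves the last statement. By \eqref{eq:osc}, taking suprema adds at most $e^{l-N}R$ to $X_l$, where $R=8\sum_na_nR_l(h_n)$. By convexity, \eqref{eq:subg} and $\E e^{X_l}\ge1$,
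\[
\E e^{X_l+e^{l-N}R}\le\E e^{X_l}+e^{l-N}\E e^{X_l+R}\le(1+O(e^{l-N}))\,\E e^{X_l}.
\]
Now multiply over $l$.
\end{proof}

\section{Gaussian comparison}\label{app:gauss}

We prove Lemma \ref{lem:compare}. Coupling blocks of primes to Gaussians is an idea of Saksman and Webb \cite{SW}. The variable $K$ below resembles the control variable of Biskup and Louidor \cite{BL}.

We use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{Pollard}. Let $X$ be a sum of independent centred vectors $X_p$ in dimension at most $2$, let $\delta>0$, and put $\kappa=\delta^{-3}\sum\E|X_p|^3$. Then $X$ can be coupled to a centred Gaussian $X'$ of the same covariance so that $\PP(|X-X'|>3\delta)\ll\kappa(1+|\log\kappa|)$.

Apply this with $\delta=e^{-l}$ to $X=Y_l(0)$, or to $X=(Y_l(0),Y_l(h))$ when $l>J(h)$. The exceptional probability is $\ll\exp(-ce^l)$. By Cauchy--Schwarz and \eqref{eq:subg},
\[
\E\exp(\lambda e^{l/4}|X-X'|)\ll e^{3\lambda}+\exp(-ce^l+C\lambda^2e^{l/2})\ll_\lambda1 .
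\]
Put $l_0=0$ in the scalar case and $l_0=J(h)$ in the vector case. By Lemma \ref{lem:primes}, the covariance matrix is $\Gamma=\frac12\mathrm{Id}+O(e^{l_0-l})$. Write $X'=(2\Gamma)^{1/2}g_l$ with $g_l\sim\mathcal N(0,\frac12\mathrm{Id})$, so that $|X'-g_l|\ll e^{l_0-l}|g_l|$. Then
\[
T_l:=R_l(0)+|g_l|+e^{(l-l_0)/4}|X-g_l|
\]
satisfies $\E e^{\lambda T_l}\ll_\lambda1$ for every $\lambda$. We carry out these couplings independently for different $l$.

In case (a), use the scalar coupling for $l\le j$. In case (c), use the vector coupling for $j<l\le N$. In case (b), use both. The $g_l$ are the steps of the walks. Let $\langle l\rangle$ be the distance from $l$ to $\{0,j\}$, and put
\[
\Delta=1+5\sum_le^{-\langle l\rangle/4}T_l,
\]
summing over the blocks used. The inequalities in (a)--(c) follow from \eqref{eq:osc}. In (b) we use that $h\in\mathcal B_j(0)$.

To prove \eqref{eq:transfer}, let $K\ge1$ be the least integer such that $T_l\le K+\langle l\rangle$ for all $l$. Then $\Delta\ll K$, so the event $K=1$ contributes $O(\varrho)$.

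Let $\Psi_l$ be $\Psi$ with $g_l$ replaced by $0$. It is independent of $(g_l,T_l)$, and $|\Psi-\Psi_l|\le2|g_l|$. Therefore $\PP(\Psi_l\le s)\PP(|g_l|\le1)\le\PP(\Psi\le s+2)$, which gives $\PP(\Psi_l\le s)\ll\varrho e^{Cs}$ for $s\ge1$.

If $K=k\ge2$, then $k+\langle l\rangle-1<T_l\le k+\langle l\rangle$ for some $l$. If also $\Psi\le\lambda\Delta$, then $\Psi_l\le C_1(k+\langle l\rangle)$ for this $l$. So the events $K\ge2$ contribute
\[
\ll\varrho\sum_{k\ge2}\sum_le^{C_2(k+\langle l\rangle)}\,\PP(T_l>k+\langle l\rangle-1),
\]
where $C_1,C_2$ depend only on $C$ and $\lambda$. This is $O(\varrho)$, since the $T_l$ have uniformly bounded exponential moments of every order and $\langle l\rangle$ takes each value at most three times.\qed

\section{Ballot theorem}

The following estimate is classical. We include a short proof.

\begin{lemma}\label{lem:ballot}
Let $G$ be a Gaussian walk from $0$, let $n\ge1$, and fix $C$. Let $\ell$ be an affine function with $\ell(0)=a\ge0$ and $\ell(n)-u=b\ge0$. Conditionally on $G_n=u$,
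\begin{gather*}
\PP\big(G_l\le\ell(l)+C\log(1+l\wedge(n-l))\text{ for all }l\le n\big)\ll(1+a)(1+b)/n,\\
\PP\big(G_l\le\ell(l)\text{ for all }l\le n\big)\ge1-e^{-4ab/n}.
\end{gather*}
\end{lemma}

\begin{proof}
Embed $\ell-G$ in a Brownian bridge $X$ from $a$ to $b$, with variance $\frac12$ per unit time. The reflection principle gives
\[
\PP(\min X\ge-k)=1-e^{-4(a+k)(b+k)/n}\qquad(k\ge0),
\]
and hence the lower bound.

The deviations of $X$ from its linear interpolation on the intervals $[l,l+1]$ are independent bridges, independent of $(G_l)$. With probability $\gg1$, none of them falls below $-1-\log(1+l\wedge(n-l))$. So it suffices to bound the probability that $X(s)\ge-\psi(s)$ on $[0,n]$, where $\psi(s)=C'\log(2+s\wedge(n-s))$.

The event $\min X\ge-C'\log3$ is handled by the reflection principle. Otherwise the minimum $-k$ is attained at some $s\in[1,n-1]$, with $0\le k\le\psi(s)$. By \cite[Proposition 2.8.15]{KS}, the joint density of $(s,k)$ is a constant multiple of
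\[
\frac{(a+k)(b+k)\sqrt n}{(s(n-s))^{3/2}}\exp\Big(\frac{(a-b)^2}n-\frac{(a+k)^2}s-\frac{(b+k)^2}{n-s}\Big).
\]
The exponential is at most $1$, by Cauchy--Schwarz. Integrating over $k$ and $s$ gives $O((1+a)(1+b)/n)$.
\end{proof}

\end{document}
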